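# A short proof of the Parini–Weth theorem on sublinear Neumann problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parini and Weth proved that $-\Delta u=|u|^{q-2}u$, $1\le q<2$, with Neumann boundary conditions has least energy nodal solutions, that their zero sets have measure zero, and that in a ball they are foliated Schwarz symmetric but not radial. We give a short proof that treats $q=1$ and $1<q<2$ together. Each of the two difficult assertions follows from one comparison function. Adding $tx_1$ shows that the zero set is null, and a small translation rules out radial minimizers. The translation also gives symmetry breaking in annuli for $q=1$, which Saldaña and Tavares stated as an open problem.

## 1. The theorem

Let $\Omega\subset\mathbb R^N$ be a bounded connected open set with Lipschitz boundary, and let $1\le q<2$. Put
$$F(s)=\frac{|s|^q}{q},\qquad f(s)=|s|^{q-2}s\quad(s\neq0),\qquad f(0)=0,$$
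so that $f=\operatorname{sgn}$ when $q=1$. Integrals are over $\Omega$ unless indicated otherwise. A *solution* of
$$-\Delta u=f(u)\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega$$
is a function $u\in H^1(\Omega)$ such that
$$\int\nabla u\cdot\nabla v=\int f(u)\,v\qquad\text{for all }v\in H^1(\Omega).\tag{1}$$
The energy and the constraint set are
$$\varphi(u)=\frac12\int|\nabla u|^2-\int F(u),$$
$$\mathcal C=\begin{cases}\{u\in H^1(\Omega):\ \int f(u)=0\},&1<q<2,\\[3pt] \{u\in H^1(\Omega):\ \bigl|\int f(u)\bigr|\le|\{u=0\}|\},&q=1.\end{cases}$$
These two sets are called $\mathcal N$ and $\mathcal M$ in [PW]. Let $m=\inf_{\mathcal C}\varphi$. A *minimizer* is a function $u\in\mathcal C$ with $\varphi(u)=m$.

Balls and annuli are centred at the origin, and annuli are considered for $N\ge2$. A function $u$ on such a domain is *foliated Schwarz symmetric* if there is a unit vector $p$ such that
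$$u(x)\ge u(y)\qquad\text{whenever } |x|=|y| \text{ and } x\cdot p\ge y\cdot p.\tag{2}$$
Equivalently, $u$ depends only on $|x|$ and the angle between $x$ and $p$, and is nonincreasing in that angle.

**Theorem.** *Let $1\le q<2$.*

1. *The infimum $m$ is attained, and $m<0$.*
2. *Every minimizer is a sign-changing solution whose zero set has Lebesgue measure zero.*
3. *If $\Omega$ is a ball or an annulus, every minimizer is foliated Schwarz symmetric.*
4. *If $\Omega$ is a ball or an annulus, no minimizer is radial.*

Taking $v=1$ in (1) shows that every solution lies in $\mathcal C$. The minimizers are therefore exactly the least energy nodal solutions. The theorem contains both main results of Parini and Weth [PW, Theorems 1.1 and 1.2], where part 4 is stated for the unit ball.

### Previous proofs

The difficult assertions are the null zero set and nonradiality.

*The zero set.* Parini and Weth use two blow-up arguments at a density point of the zero set. They then insert rescaled bump functions and restore the constraint by a connectedness argument. The case $q=1$ is treated separately. Saldaña and Tavares [ST1] extended this method to systems.

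Unique continuation has since been proved for arbitrary solutions. Soave and Weth [SW] excluded vanishing on open sets by a frequency function argument. Rüland [R] excluded vanishing on sets of positive measure for $q>1$ by Carleman estimates. Soave and Terracini [SoT] described the nodal set for $1\le q<2$. These results cover more solutions than ours, but need much heavier tools.

*Nonradiality.* For $q>1$, the proof in [PW] uses uniqueness and nonoscillation theorems for sublinear ODEs. It then establishes $C^2$ regularity of $\varphi$ near functions with nondegenerate zeros and applies $W^{3,p}$ regularity to the singular linearized equation. For $q=1$, it shows that least energy radial solutions are monotone, computes their energy, and compares it with that of test functions depending on the dimension.

A second proof for $q>1$, which covers annuli, is in [ST1]. It uses a dual formulation, a flip-and-rearrange transformation and the linearized equation. For $q=1$, symmetry breaking in annuli is stated as an open problem in the introduction of [ST2]. I know of no later solution.

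### What is new

* The null zero set follows from comparing $u$ with $u+tx_1$ (Section 3.2). This needs no blow-up, density points or unique continuation theorem.
* Nonradiality follows from extending a radial minimizer by its boundary value and translating it (Section 5). This needs no linearization, no information about the zeros, and no computation of energy levels.
* Both arguments are the same for all $q\in[1,2)$ and all $N$. The second also settles the annulus for $q=1$.

The other ideas are known, and their proofs are included for completeness. Maximization over additive constants, and the use of fact (c) below when $q=1$, come from [PW]. Section 4 is the polarization argument of Bartsch, Weth and Willem [BWW], as used in [PW].

Our translation is a finite version of the variation $\partial_1u$ used for nonradiality in [L, GW, PW]. For Dirichlet problems, a different shifting argument, which moves the inner nodal domain, appears in [ADS, BK].

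### Tools

We use only the following textbook facts (see [GT]).

* **(a)** The Poincaré–Wirtinger inequality holds on $\Omega$, and the embedding $H^1(\Omega)\subset L^2(\Omega)$ is compact.
* **(b)** If $u\in H^1(\Omega)$ and $-\Delta u=g$ weakly with $|g|\le1+|u|$, then $u\in H^2_{\rm loc}(\Omega)\cap C(\Omega)$.
* **(c)** If $w\in H^1_{\rm loc}$, then $\nabla w=0$ a.e. on $\{w=0\}$, and $\nabla|w|=\operatorname{sgn}(w)\nabla w$.
* **(d)** A continuous, nonnegative, weakly superharmonic function on a connected open set vanishes identically if it vanishes at one point.

## 2. Existence

Fix $u\in H^1(\Omega)$. The function $c\mapsto\int F(u+c)$ is convex and coercive on $\mathbb R$. At $c=0$ it has derivative $\int f(u)$ if $q>1$, and one-sided derivatives $\int f(u)\pm|\{u=0\}|$ if $q=1$. In both cases, $u\in\mathcal C$ exactly when $c=0$ is a minimum point. Define
$$J(v)=\max_{c\in\mathbb R}\varphi(v+c)=\frac12\int|\nabla v|^2-\min_{c\in\mathbb R}\int F(v+c).$$
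Then $J=\varphi$ on $\mathcal C$. Adding a constant does not change $J$, and every $v$ can be moved into $\mathcal C$ by adding a constant. Hence
$$m=\inf_{H^1(\Omega)}J.\tag{3}$$

By (a), $J(v)\ge\frac12\|\nabla v\|_2^2-C\|\nabla v\|_2^q$. Since $q<2$, a minimizing sequence for $J$, normalized to have mean zero, is bounded in $H^1$. A subsequence converges weakly in $H^1$ and strongly in $L^q$. The first term of $J$ is weakly lower semicontinuous. The second equals $\frac1q\operatorname{dist}_{L^q}(v,\mathbb R)^q$, so it is continuous in $L^q$. Thus the limit minimizes $J$, and adding a constant gives a minimizer in $\mathcal C$.

For measurable $A\subset\Omega$, put
$$\kappa(A)=\min_{c\in\mathbb R}\int_AF(x_1+c).$$
The minimum is attained and hyperplanes are null sets, so
$$\kappa(A)>0\qquad\text{whenever }|A|>0.\tag{4}$$
In particular, $m\le J(tx_1)=\frac12|\Omega|t^2-\kappa(\Omega)t^q<0$ for small $t>0$. This proves part 1.

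## 3. The equation and the zero set

Let $u$ be a minimizer and let $Z=\{u=0\}$.

### 3.1. The equation

Put $g=f(u)$, with one exception: if $q=1$ and $|Z|>0$, redefine $g$ on $Z$ as the constant $-|Z|^{-1}\int f(u)$. This constant lies in $[-1,1]$ because $u\in\mathcal C$. In all cases $\int g=0$, and convexity gives the pointwise inequality
$$F(u+s)\ge F(u)+gs\qquad(s\in\mathbb R).$$
Take $s=tv+c$ with $v\in H^1(\Omega)$ and integrate. The constant $c$ drops out of the right side. So (3) gives
$$0\le J(u+tv)-J(u)\le t\int(\nabla u\cdot\nabla v-gv)+\frac{t^2}2\int|\nabla v|^2\qquad(t\in\mathbb R).$$
The coefficient of $t$ must vanish. Thus $\int\nabla u\cdot\nabla v=\int gv$ for all $v\in H^1(\Omega)$.

By (b), $u\in H^2_{\rm loc}(\Omega)\cap C(\Omega)$. Applying (c) to $u$ and then to each $\partial_iu$ gives $g=-\Delta u=0$ a.e. on $Z$. Hence $g=f(u)$ a.e. So $u$ is a solution, and
$$\int f(u)=0.\tag{5}$$
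Since $\varphi(u)=m<0$, we have $u\not\equiv0$. By (5), $u$ changes sign.

### 3.2. The zero set

We have $F(u)=f(u)=0$ on $Z$, so the convexity inequality improves to
$$F(u+s)\ge F(u)+f(u)s+\mathbf 1_Z\,F(s)\qquad(s\in\mathbb R).\tag{6}$$
Take $s=t(x_1+c)$ with $t>0$, integrate, and use (5). For every $c\in\mathbb R$,
$$\int F(u+tx_1+tc)\ge\int F(u)+t\int f(u)x_1+t^q\kappa(Z).$$
By (1), $\int f(u)x_1=\int\nabla u\cdot\nabla x_1$. The terms linear in $t$ therefore cancel, and
$$0\le J(u+tx_1)-J(u)\le\tfrac12|\Omega|\,t^2-\kappa(Z)\,t^q.$$
Divide by $t^q$ and let $t\downarrow0$. Since $q<2$, we get $\kappa(Z)=0$. By (4), $|Z|=0$. This proves part 2.

## 4. Foliated Schwarz symmetry

Let $\Omega$ be a ball or an annulus and let $u$ be a minimizer. Fix a sphere $\{|x|=r_0\}\subset\Omega$ with $r_0>0$. Choose a unit vector $p$ such that $r_0p$ is a maximum point of $u$ on this sphere.

Let $e$ be a unit vector with $e\cdot p>0$, and let $\sigma$ be the reflection in $e^\perp$. The set $\Omega_e=\{x\in\Omega:x\cdot e>0\}$ is connected and contains $r_0p$. Define
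$$u^*=\max(u,u\circ\sigma)\ \text{ on }\Omega_e,\qquad u^*=\min(u,u\circ\sigma)\ \text{ on }\Omega\setminus\Omega_e.$$
The two formulas agree on $e^\perp$, so $u^*\in H^1(\Omega)\cap C(\Omega)$. On almost every pair $\{x,\sigma x\}$, passing from $u$ to $u^*$ either keeps or swaps the two values of $(u,|\nabla u|)$. Hence $u^*$ is also a minimizer, and by part 2 it is a solution.

In $\Omega_e$ we have
$$u^*-u\ge0,\qquad-\Delta(u^*-u)=f(u^*)-f(u)\ge0,\qquad(u^*-u)(r_0p)=0.$$
By (d), $u^*=u$ in $\Omega_e$. That is, $u\ge u\circ\sigma$ in $\Omega_e$.

Now let $x,y\in\Omega$ with $|x|=|y|$ and $x\cdot p>y\cdot p$. For $e=(x-y)/|x-y|$ we have $e\cdot p>0$, $x\in\Omega_e$ and $\sigma x=y$. Hence $u(x)\ge u(y)$. If instead $x\cdot p=y\cdot p$ and $x\ne y$, move $x$ slightly along its sphere towards $|x|p$ and use continuity. This proves (2), and so part 3.

## 5. Minimizers are not radial

Let $\Omega$ be the annulus $\{\rho<|x|<R\}$ or the ball $B_R$. For the ball, set $\rho=0$. Suppose that $u(x)=h(|x|)$ is a minimizer.

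### 5.1. The profile near the outer boundary

Since $u\in H^1(\Omega)$, the profile $h$ is locally absolutely continuous on $(\rho,R]$. Testing (1) with $v(x)=\int_\rho^{|x|}\eta$, where $\eta\in C_c^\infty(\rho,R)$, gives
$$r^{N-1}h'(r)=\int_r^Rs^{N-1}f(h(s))\,ds.\tag{7}$$
So $h'$ is locally Lipschitz on $(\rho,R]$, and $h'(R)=0$. The classical weighted energy
$$P(r)=\tfrac12\bigl(r^{N-1}h'(r)\bigr)^2+r^{2N-2}F(h(r))$$
is also locally Lipschitz there. By (7) and the chain rule, which is (c) when $q=1$,
$$P'(r)=(2N-2)\,r^{2N-3}F(h(r))\ge0\qquad\text{a.e.}$$
Since $P\ge0$ and $P\not\equiv0$, it follows that $P(R)>0$. Thus $a:=h(R)\ne0$.

Replacing $u$ by $-u$ if necessary, assume $a>0$. Then $h>0$ near $R$, so (7) gives, for small $\varepsilon>0$,
$$h'>0\quad\text{and}\quad0<h<a\qquad\text{on }[R-\varepsilon,R).\tag{8}$$

### 5.2. The ball

Extend $u$ by the constant $a$ outside $\Omega$, obtaining $U\in H^1_{\rm loc}(\mathbb R^N)$. Put
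$$v(x)=U(x+\varepsilon e_1)\quad(x\in\Omega),\qquad\Omega'=\Omega+\varepsilon e_1,\qquad S=\Omega\setminus\Omega'.$$
The crescent $S$ has positive measure and lies in $\{R-\varepsilon\le|x|<R\}$. Since $\nabla U=0$ a.e. outside $\Omega$, (8) gives
$$\int|\nabla v|^2=\int_{\Omega'}|\nabla U|^2=\int_{\Omega\setminus S}|\nabla u|^2<\int|\nabla u|^2.\tag{9}$$

Let $w=a$ on $S$ and $w=u$ on $\Omega\setminus S$. The opposite crescent $\Omega'\setminus\Omega$, on which $U=a$, has the same measure as $S$. Hence $v$ and $w$ have the same distribution on $\Omega$. By (8), $f(u)(w-u)\ge0$. Convexity and (5) now give, for every $c\in\mathbb R$,
$$\int F(v+c)=\int F(w+c)\ge\int F(u)+\int f(u)(w-u+c)\ge\int F(u).\tag{10}$$
By (9) and (10), $J(v)<\varphi(u)=m$, which contradicts (3). This completes the proof of the two theorems of Parini and Weth.

### 5.3. The annulus

We first check that the inner boundary behaves like the outer one. Since $\rho>0$, (7) shows that $h'$ is Lipschitz on $[\rho,R]$. By (5) and (7),
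$$r^{N-1}h'(r)=-\int_\rho^rs^{N-1}f(h(s))\,ds,\tag{11}$$
so $h'(\rho)=0$. The function $E=\frac12h'^2+F(h)$ satisfies $E'=-\frac{N-1}{r}h'^2\le0$ a.e. With $b=h(\rho)$, we obtain
$$F(b)=E(\rho)\ge E(R)=F(a)>0.$$
So $b\ne0$. Just to the right of $\rho$, the function $h$ has the sign of $b$, and by (11) $h'$ has the opposite sign. Hence, for small $\varepsilon<(R-\rho)/2$, we have both (8) and
$$f(h)(b-h)\ge0\qquad\text{on }[\rho,\rho+\varepsilon].\tag{12}$$

Extend $u$ to $U$ by $a$ outside $B_R$ and by $b$ inside $B_\rho$. Define $v$, $\Omega'$ and $S$ as before, and write $B_r'=B_r+\varepsilon e_1$. Up to null sets, we have the disjoint unions
$$S=(B_R\setminus B_R')\cup(B_\rho'\setminus B_\rho),\qquad\Omega'\setminus\Omega=(B_R'\setminus B_R)\cup(B_\rho\setminus B_\rho').$$
Corresponding pieces have equal measure. On the two pieces of $\Omega'\setminus\Omega$, the function $U$ equals $a$ and $b$ respectively.

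Let $w=a$ on $B_R\setminus B_R'$, let $w=b$ on $B_\rho'\setminus B_\rho$, and let $w=u$ on the rest of $\Omega$. Again $v$ and $w$ have the same distribution. By (8) and (12), $f(u)(w-u)\ge0$. Thus (9) and (10) hold unchanged, and $J(v)<m$. This contradicts (3) and proves part 4. ∎

## References

[ADS] T. V. Anoop, P. Drábek, S. Sasi, *On the structure of the second eigenfunctions of the p-Laplacian on a ball*, arXiv:1506.05184.

[BK] V. Bobkov, S. Kolonitskii, *On qualitative properties of solutions for elliptic problems with the p-Laplacian through domain perturbations*, arXiv:1701.07408.

[BWW] T. Bartsch, T. Weth, M. Willem, *Partial symmetry of least energy nodal solutions to some variational problems*, J. Anal. Math. 96 (2005).

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, Chapters 7 and 8.

[GW] P. Girão, T. Weth, *The shape of extremal functions for Poincaré–Sobolev-type inequalities in a ball*, J. Funct. Anal. 237 (2006); arXiv:1407.0315.

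[L] O. Lopes, *Radial and nonradial minimizers for some radially symmetric functionals*, Electron. J. Differential Equations 1996, No. 3, 1–14.

[PW] E. Parini, T. Weth, *Existence, unique continuation and symmetry of least energy nodal solutions to sublinear Neumann problems*, Math. Z. 280 (2015); arXiv:1401.7182.

[R] A. Rüland, *Unique continuation for sublinear elliptic equations based on Carleman estimates*, J. Differential Equations 265 (2018), 6009–6035; arXiv:1801.05563.

[SoT] N. Soave, S. Terracini, *The nodal set of solutions to some elliptic problems: sublinear equations, and unstable two-phase membrane problem*, Adv. Math. 334 (2018); arXiv:1802.02089.

[ST1] A. Saldaña, H. Tavares, *Least energy nodal solutions of Hamiltonian elliptic systems with Neumann boundary conditions*, J. Differential Equations 265 (2018); arXiv:1706.08391.

[ST2] A. Saldaña, H. Tavares, *On the least-energy solutions of the pure Neumann Lane–Emden equation*, NoDEA 29 (2022); arXiv:2101.07707.

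[SW] N. Soave, T. Weth, *The unique continuation property of sublinear equations*, SIAM J. Math. Anal. 50 (2018).
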